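\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\def\fl#1{\left\lfloor#1\right\rfloor}

\begin{document}

\title[Reciprocal sums of binary recurrences]
{On the irrationality of reciprocal sums\\ of binary recurrences of Pisot type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the arithmetic nature of the sums
$$
\xi=\sum_{n=1}^\infty\frac{t^n}{R_n},\qquad R_{n+2}=PR_{n+1}-QR_n,
$$
where $P$ and $Q$ are integers, while $t$ and the $R_n$ are non-zero rational numbers. We prove that $\xi$ is irrational whenever the dominant characteristic root is a quadratic Pisot number, whatever its norm and whatever the initial values. This follows from a general lower bound for the degree of~$\xi$, which also shows that the sum of the reciprocals of the Fibonacci numbers is not algebraic of degree at most three.
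\end{abstract}

\maketitle

\section{Introduction and main results}
\label{s1}

Consider the sum of the reciprocals of the Fibonacci numbers,
\begin{equation}\label{fib}
\psi=\sum_{n=1}^\infty\frac1{F_n}=1+1+\frac12+\frac13+\frac15+\frac18+\dotsb.
\end{equation}
If $\psi$ were a fraction with denominator~$s$, then
$$
s\cdot\operatorname{lcm}(F_1,\dots,F_k)\cdot\sum_{n=k+1}^\infty\frac1{F_n}
$$
would be a positive integer for every~$k$. This is very far from a contradiction: the tail decays only exponentially in~$k$, while the least common multiple grows exponentially in~$k^2$. One has to combine many tails so that their leading terms cancel, and to keep the denominators under control while doing so. The irrationality of~$\psi$ was proved by R.~Andr\'e-Jeannin~\cite{AJ}, and P.~Bundschuh and K.~V\"a\"an\"anen~\cite{BV} showed that $\psi\notin\QQ(\sqrt5)$. Some related sums, such as $\sum1/F_n^2$, are values of quasi-modular forms and are known to be transcendental~\cite{DNNS}. The transcendence of $\psi$ itself is an open problem.

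For a general binary recurrence, even irrationality is open. Let $P$ and $Q$ be non-zero integers such that $P^2-4Q$ is positive and not a square, and let $\alpha$ and~$\beta$, with $|\alpha|>|\beta|$, be the roots of $X^2-PX+Q$. Let $(R_n)_{n\ge1}$ be a sequence of non-zero rational numbers with $R_{n+2}=PR_{n+1}-QR_n$, and put
\begin{equation}\label{xi}
\xi=\sum_{n=1}^\infty\frac{t^n}{R_n},\qquad t\in\QQ,\quad 0<|t|<|\alpha|.
\end{equation}
This is the value of a $q$-series with base $q=\beta/\alpha$. If $Q=\pm1$, then $q$ is a unit. In general $q$ has a denominator, and its influence is measured by
\begin{equation}\label{lambda}
\lambda=\frac{\log(\alpha^2/|Q|)}{\log(\alpha^2/\gcd(P^2,Q))},\qquad 0<\lambda\le1.
\end{equation}
The smaller $\lambda$ is, the harder the problem becomes. If $|\beta|\le|\alpha|^\theta$, then $\lambda\ge(1-\theta)/2$. For a Pisot number~$\alpha$ (that is, for $\alpha>1>|\beta|$) we have $\lambda>1/2$, and $\lambda$ can be arbitrarily close to~$1/2$.

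The sums \eqref{xi} have been studied by means of Pad\'e approximations by M.~Pr\'evost~\cite{Pr}, by T.~Matala-aho and V\"a\"an\"anen~\cite{MV}, and by Matala-aho and Pr\'evost~\cite{MP}. Their results include irrationality measures, but they need $|Q|$ to be small in comparison with~$|\alpha|$, as well as restrictions on the initial values. As far as we know, no existing criterion covers all quadratic Pisot numbers, even for the Lucas sequences $U_n=(\alpha^n-\beta^n)/(\alpha-\beta)$. The analogous question for Pisot numbers of degree one concerns the sums $\sum t^n/(p^n-z)$ with an integer $p>1$. It was answered by P.~Borwein~\cite{Bo} for $t=1$ and by W.~Zudilin~\cite{Zu} in general.

Our first purpose is to settle the quadratic Pisot case completely. Our second purpose is to bound the degree of $\xi$ from below. The results are as follows.

\begin{theorem}\label{t1}
The number $\xi$ in \eqref{xi} is not algebraic of degree less than~$\kappa\lambda$, where
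$$
\kappa=\frac{13}{7-18c}=2.1502\dots,\qquad
c=\frac1{\pi^2}\sum_{\substack{m\ge1\\ m\not\equiv1\bmod3}}\frac1{m^2}=0.05301\dots\,.
$$
In particular, $\xi$ is irrational if $|\beta|\le|\alpha|^{0.069}$, and hence whenever $\alpha$ is a Pisot number.
\end{theorem}

For example, if $\alpha$ is any quadratic Pisot number, then the reciprocals of the integers nearest to $\alpha,\alpha^2,\alpha^3,\dots$ have an irrational sum. For Lucas sequences we obtain a better constant.

\begin{theorem}\label{t2}
If $R_n=(\alpha^n-\beta^n)/(\alpha-\beta)$, then $\xi$ is not algebraic of degree less than~$\kappa'\lambda$, where
$$
\kappa'=\frac{26\pi^2}{2\pi^2+63}=3.1014\dots\,.
$$
In particular, $\xi$ is irrational if $|\beta|\le|\alpha|^{0.355}$. If $Q=\pm1$, then $\xi$ is not algebraic of degree at most three; this applies to the number $\psi$ in~\eqref{fib}.
\end{theorem}

Theorem~\ref{t2} reaches well beyond the Pisot range. For instance, it covers the sequence $1,1,4,7,19,40,\dots$, for which $P=1$ and $Q=-3$.

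The use of determinants formed from the tails of a $q$-series is due to J.-P.~B\'ezivin~\cite{Be}. The extraction of cyclotomic factors from such determinants is due to C.~Krattenthaler, I.~Rochev, V\"a\"an\"anen and Zudilin~\cite{KRVZ}. Hankel determinants are also the tool in~\cite{Zu} and in Fauzan's recent proof of the irrationality of $\zeta(5)$ (see~\cite{Da} and~\cite{FLSZ}). Our determinant is formed from tails with two indices, one of which runs over an interval centred at zero. This choice makes the determinant invariant, up to a small factor, under the exchange of $\alpha$ and~$\beta$. It also reduces one of the two families of denominators to a quarter of its logarithmic size.

The determinant is introduced in Section~\ref{s2}. In Section~\ref{s3} we bound its coefficients at the places where $q$ is not a unit (Proposition~\ref{p1}), and we show that its value is small and non-zero (Proposition~\ref{p2}). Section~\ref{s4} deals with all other places, by finding denominators and cyclotomic factors (Propositions~\ref{p3}--\ref{p5}). Both theorems are deduced in Section~\ref{s5}.

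\section{A double sequence of tails}
\label{s2}

Let $k=\QQ(\alpha)$, and denote its non-trivial automorphism by a bar. We normalize the absolute values $|\,\cdot\,|_w$ of $k$ so that $\prod_w|z|_w=1$ for $z\ne0$ and the two real places carry the ordinary absolute values. An absolute value without a subscript refers to the inclusion $k\subset\mathbb R$. For a polynomial~$W$, we write $\|W\|_w$ for the largest absolute value of a coefficient.

We have $R_n=A\alpha^n+\bar A\beta^n$ with $A\in k$, $A\ne0$. For a positive integer~$r$, put
\begin{equation}\label{par}
q=\frac\beta\alpha,\quad x=\frac t\alpha,\quad y=-\frac{\bar A}A\,q^r,\quad b=Ax^{-r},\quad
\mu=\sum_{n=r}^\infty\frac{t^n}{R_n}.
\end{equation}
Then $\xi-\mu$ is rational, and
\begin{gather}
b\,\frac{t^{r+m}}{R_{r+m}}=\frac{x^m}{1-yq^m}\qquad\text{for } m\ge0,\label{term}\\
\bar q=1/q,\qquad \bar x=x/q,\qquad \bar y=1/y,\qquad \bar b=-by.\label{conj}
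\end{gather}
In the situation of Theorem~\ref{t2} we have $y=q^r$.

The number $x$ is not an integral power of~$q$. Indeed, by \eqref{conj}, $x=q^m$ would imply $q^{2m-1}=1$, whereas $|q|<1$. Consequently, at each of the finitely many places $w$ with $|q|_w\ne1$,
\begin{equation}\label{gen}
|1-xq^m|_w\asymp\max\{1,|q|_w^m\}\qquad\text{for } m\in\ZZ.
\end{equation}
The same estimate holds for $|1-q^m|_w$ if $m\ne0$, and for $|1-yq^m|_w$ if $m\ge0$.

We fix $r$ so large that
\begin{equation}\label{r}
|y|_w<1\ \text{ whenever }\ |q|_w<1,\qquad\text{and}\qquad |y|\le\frac1{6C_0}.
\end{equation}
Here $C_0$ is the constant in \eqref{ratio} below, which depends only on $q$ and~$x$. Other implied constants may depend on all the data in~\eqref{par}, but never on the order $N$ of the determinants.

Let $Z$ be an indeterminate. For $i\in\ZZ$ and $n\ge0$, define $T_{i,n}=T_{i,n}(Z)$ by
\begin{equation}\label{T}
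\begin{aligned}
T_{0,n}&=x^{-n}\biggl(Z-\sum_{m=0}^{n-1}\frac{x^m}{1-yq^m}\biggr),\\
T_{i,n}&=(yq^n)^{-i}\biggl(T_{0,n}-\sum_{j=0}^{i-1}\frac{(yq^n)^j}{1-xq^j}\biggr),
\end{aligned}
\end{equation}
where, for $i<0$, the symbol $\sum_{j=0}^{i-1}$ stands for $-\sum_{j=i}^{-1}$. By \eqref{term}, the numbers $T_{0,n}(b\mu)$ are normalized tails of the series~\eqref{xi}. The array is characterized by $T_{0,0}=Z$ and the recurrences
\begin{equation}\label{rec}
T_{i,n}=yq^nT_{i+1,n}+\frac1{1-xq^i},\qquad
T_{0,n}=xT_{0,n+1}+\frac1{1-yq^n}.
\end{equation}
For an odd integer $N=2M+1$, we set
\begin{equation}\label{V}
V_N(Z)=\det_{\substack{0\le n\le N-1\\ -M\le i\le M}}(T_{i,n}),\qquad W_N(X)=V_N(bX).
\end{equation}
These are polynomials of degree at most~$N$. We think of $n$ as the row index and of $i$ as the column index.

The next lemma is purely formal. It holds over any commutative ring in which $q$, $x$, $y$ and the denominators in \eqref{rec} are invertible.

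\begin{lemma}\label{l1}
If an array $(G_{i,n})$ satisfies the recurrences~\eqref{rec}, then
$$
T_{i,n}=G_{i,n}+(Z-G_{0,0})\,x^{-n}y^{-i}q^{-in}.
$$
\end{lemma}

\begin{proof}
The difference $H_{i,n}=T_{i,n}-G_{i,n}$ satisfies $H_{0,n+1}=x^{-1}H_{0,n}$ and $H_{i+1,n}=(yq^n)^{-1}H_{i,n}$.
\end{proof}

\begin{lemma}\label{l2}
Conjugation of the coefficients gives $\overline W_N=\pm y^Nq^{\binom N2}W_N$.
\end{lemma}

\begin{proof}
Substitute $Z=bX$. Since the range of $i$ in \eqref{V} is symmetric, it suffices to show that
\begin{equation}\label{sym}
\overline T_{i,n}=-yq^nT_{-i,n}.
\end{equation}
By \eqref{term}, $T_{0,n}$ is $bx^{-n}$ times a polynomial with rational coefficients. By \eqref{conj}, the conjugate of $bx^{-n}$ is $-yq^n\cdot bx^{-n}$. This proves \eqref{sym} for $i=0$. Furthermore, \eqref{rec} and \eqref{conj} show that both sides of \eqref{sym} satisfy the recurrence
$$
S_i=(yq^n)^{-1}S_{i+1}+\frac1{1-xq^{-i-1}},\qquad i\in\ZZ.
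$$
Hence they agree for all~$i$.
\end{proof}

\section{Determinant estimates}
\label{s3}

Let $w$ be a place with $|q|_w<1$. By \eqref{gen} and \eqref{r}, the series
\begin{equation}\label{G}
G_{i,n}=\sum_{j=0}^\infty\frac{(yq^n)^j}{1-xq^{i+j}}
\end{equation}
converge absolutely in the completion~$k_w$. They satisfy the first recurrence in \eqref{rec}, as one sees by separating the term $j=0$. They satisfy the second one because $G_{0,n}-xG_{0,n+1}=\sum_j(yq^n)^j$. Writing $i=-\ell$, we obtain from Lemma~\ref{l1} that
\begin{equation}\label{col}
T_{-\ell,n}=\sum_{j=0}^\infty\frac{y^j}{1-xq^{j-\ell}}\,(q^j)^n+(Z-G_{0,0})\,y^\ell\,(q^\ell/x)^n.
\end{equation}
Thus every column of our matrix is a linear combination of geometric progressions.

Let $\Delta(\,\cdot\,)$ denote the Vandermonde product, and let $\Sigma J$ denote the sum of the elements of a set~$J$. Multilinearity and the Cauchy--Binet formula turn \eqref{col} into
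\begin{equation}\label{exp}
V_N(Z)=\sum_{K,J}\pm(Z-G_{0,0})^{|K|}\,\tau(J,K).
\end{equation}
Here $K$ runs over the subsets of $\{-M,\dots,M\}$, $L$ denotes the complement of~$K$, the set $J$ runs over the subsets of $\ZZ_{\ge0}$ with $|J|=|L|$, and
\begin{equation}\label{tau}
\tau(J,K)=y^{\Sigma J+\Sigma K}\,
\Delta\bigl((q^j)_{j\in J},(q^\ell/x)_{\ell\in K}\bigr)
\det_{j\in J,\,\ell\in L}\Bigl(\frac1{1-xq^{j-\ell}}\Bigr).
\end{equation}
By Cauchy's formula, the last determinant is equal to
\begin{equation}\label{cauchy}
\pm q^{\Sigma L}\,\frac{\Delta\bigl((xq^j)_{j\in J}\bigr)\,\Delta\bigl((q^\ell)_{\ell\in L}\bigr)}
{\prod_{j\in J,\,\ell\in L}(q^\ell-xq^j)}.
\end{equation}

For an integer $s>-M$, let $J_s$, $K_s$, $L_s$ be the numbers of elements $\ge s$ in $J$, $K$, $L$, respectively, and put
$$
\nu_s=J_s+K_s,\qquad p_s=K_s+L_s=\max\{M+1-s,0\}.
$$
We use $\binom z2=z(z-1)/2$ for all integers~$z$; this number is never negative.

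\begin{lemma}\label{l3}
Uniformly in $J$ and $K$, we have
$$
|\tau(J,K)|_w\le e^{O(N^2)}\,|y|_w^{\Sigma J}\,|q|_w^{E(J,K)},
$$
where
\begin{equation}\label{E}
E(J,K)=-\frac{N^3}4+\sum_{s>-M}\biggl(\binom{\nu_s}2+\binom{\nu_s-p_s}2\biggr).
\end{equation}
\end{lemma}

\begin{proof}
The factors $y^{\Sigma K}$ and $q^{\Sigma L}$ contribute $e^{O(N^2)}$. The products in \eqref{tau} and \eqref{cauchy} consist of $O(N^2)$ differences. By \eqref{gen}, a difference involving the exponents $e$ and $e'$ has absolute value $\asymp|q|_w^{\min\{e,e'\}}$. All exponents are at least $-M$, so that
$$
\min\{e,e'\}=-M+\#\{s>-M: s\le e \text{ and } s\le e'\}.
$$
The total exponent of $|q|_w$ is therefore
\begin{multline*}
-M\biggl(\binom N2+2\binom{|J|}2-|J|^2\biggr)\\
+\sum_{s>-M}\biggl(\binom{\nu_s}2+\binom{J_s}2+\binom{L_s}2-J_sL_s\biggr).
\end{multline*}
The first line is $-N^3/4+O(N^2)$. In the second line we use
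$$
\binom{J_s}2+\binom{L_s}2-J_sL_s=\binom{J_s-L_s}2-L_s,
$$
together with $J_s-L_s=\nu_s-p_s$ and $\sum_sL_s\le N^2$.
\end{proof}

\begin{proposition}\label{p1}
For every place $w$ with $|q|_w\ne1$, we have
$$
\log\|W_N\|_w\le\frac{13}{144}\,N^3\,\bigl|\log|q|_w\bigr|+O(N^2).
$$
\end{proposition}

\begin{proof}
Conjugation exchanges the places with $|q|_w>1$ and those with $|q|_w<1$. By Lemma~\ref{l2}, we may therefore assume that $|q|_w<1$.

To bound $E(J,K)$ from below, we drop the terms with $s>M$ in~\eqref{E}. Each remaining term is
\begin{equation}\label{quad}
\tfrac12\bigl(\nu_s^2+(\nu_s-p_s)^2\bigr)+O(N).
\end{equation}
The set $K$ has at most $s+M$ elements below~$s$, and $J$ has at most $\max\{s,0\}$. Since $|J|+|K|=N$, this gives
$$
\nu_s\ge p_s-\max\{s,0\}\qquad\text{for } -M<s\le M.
$$
As a function of $\nu_s$, the main term in \eqref{quad} has its minimum $p_s^2/4$ at $p_s/2$ and increases to the right of this point. Hence, up to $O(N)$, it is at least
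$$
\begin{cases}
(M-s)^2/2&\text{if } -M<s\le0,\\
\bigl((M-2s)^2+s^2\bigr)/2&\text{if } 0<s\le M/3,\\
(M-s)^2/4&\text{if } M/3<s\le M.
\end{cases}
$$
Up to $O(N^2)$, the three ranges contribute $\frac76M^3$, $\frac7{81}M^3$ and $\frac2{81}M^3$. Thus
$$
E(J,K)\ge-\frac{N^3}4+\frac{23}{18}M^3+O(N^2)=-\frac{13}{144}N^3+O(N^2).
$$
We insert this in~\eqref{exp}. There are $2^N$ sets~$K$, the coefficients of $(bX-G_{0,0})^{|K|}$ are bounded by $e^{O(N)}$, and $\sum_J|y|_w^{\Sigma J}\le(1-|y|_w)^{-N}$. The proposition follows.
\end{proof}

\begin{proposition}\label{p2}
For every odd $N$, we have
$$
0<|W_N(\mu)|\le|q|^{13N^3/48}\,e^{O(N^2)}.
$$
\end{proposition}

\begin{proof}
We now work at the place given by $k\subset\mathbb R$. There $|x|<1$, so that \eqref{G} and \eqref{term} yield
$$
G_{0,0}=\sum_{j,m\ge0}y^jx^mq^{jm}=\sum_{m\ge0}\frac{x^m}{1-yq^m}=b\mu.
$$
Hence, for $Z=b\mu$, only the terms with $K=\varnothing$ survive in~\eqref{exp}. Write $\tau(J)=\tau(J,\varnothing)$. By \eqref{tau} and \eqref{cauchy}, up to sign and a non-zero factor independent of~$J$, this number is
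$$
y^{\Sigma J}\,\Delta\bigl((q^j)_{j\in J}\bigr)^2\prod_{j\in J}\prod_{\ell=-M}^M\frac1{1-xq^{j-\ell}}.
$$

We show that $J^*=\{0,1,\dots,N-1\}$ gives the dominant term. If $J\ne J^*$, choose $j\in J$ with $j\ge1$ and $j-1\notin J$, and let $J'$ be obtained by replacing $j$ with $j-1$. Then
$$
\frac{\tau(J)}{\tau(J')}=\pm y\,\frac{1-xq^{j-1-M}}{1-xq^{j+M}}
\prod_{h\in J\setminus\{j\}}\biggl(\frac{q^j-q^h}{q^{j-1}-q^h}\biggr)^2.
$$
Let $m$ be the number of elements of $J$ that exceed~$j$. The product over $h$ is at most
$$
|q|^{2m}\prod_{n\ge1}\biggl(\frac{1+|q|^n}{1-|q|^n}\biggr)^4,
$$
and the fraction in front of it is $\ll\max\{1,|q|^{j-1-M}\}$ by~\eqref{gen}. Since $J$ has at most $j-1$ elements below~$j$, we have $m\ge\max\{N-j,0\}\ge\max\{M+1-j,0\}$. Consequently,
\begin{equation}\label{ratio}
|\tau(J)|\le C_0\,|y|\,|\tau(J')|,
\end{equation}
where $C_0$ depends only on $q$ and~$x$.

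By \eqref{r}, iteration gives $|\tau(J)|\le6^{-e}|\tau(J^*)|$ with $e=\Sigma J-\Sigma J^*$. The sets $J$ with a given value of $e$ correspond to partitions of~$e$, so there are at most $2^e$ of them. It follows that
$$
\tfrac12|\tau(J^*)|\le|W_N(\mu)|\le\tfrac32|\tau(J^*)|.
$$
In particular, $W_N(\mu)\ne0$.

For $J=J^*$ and $K=\varnothing$, we have $\nu_s=N$ if $s\le0$, and $\nu_s=\max\{N-s,0\}$ if $s>0$. The difference $\nu_s-p_s$ equals $M+s$, $M$ and $N-s$ in the ranges $-M<s\le0$, $0<s\le M$ and $M<s\le N$, respectively. Thus
\begin{align*}
E(J^*,\varnothing)&=-\frac{N^3}4+\Bigl(\frac{MN^2}2+\frac{N^3}6\Bigr)
+\Bigl(\frac{M^3}6+\frac{M^3}2+\frac{M^3}6\Bigr)+O(N^2)\\
&=\frac{13}{48}N^3+O(N^2),
\end{align*}
and Lemma~\ref{l3} gives the upper bound.
\end{proof}

\section{Cyclotomic factors}
\label{s4}

In Propositions \ref{p3} and \ref{p4}, we regard $q$, $x$ and $y$ in \eqref{T} as indeterminates. Put
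$$
D_N=\prod_{n=0}^{N-1}\prod_{m=0}^{n-1}(1-yq^m),\qquad
D_N'=\prod_{i=1}^M\prod_{j=-i}^{i-1}(1-xq^j).
$$
The denominators of our matrix are cleared by multiplying row $n$ by $\prod_{0\le m<n}(1-yq^m)$, and column $i$ by the product of the factors $1-xq^j$ that occur in~\eqref{T}. Hence
\begin{equation}\label{den}
D_ND_N'V_N\in\ZZ[q^{\pm1},x^{\pm1},y^{\pm1},Z],
\end{equation}
and all exponents of $x$, $y$ and $Z$ in this Laurent polynomial are $O(N^2)$.

Let $\Phi_l(q)$ be the $l$-th cyclotomic polynomial, and let $\varphi(l)$ be its degree. The exponents in the following proposition are the same as those found in \cite[Proposition~4]{KRVZ} for a different determinant.

\begin{proposition}\label{p3}
Let
$$
e_l(N)=\sum_{a=0}^{N-1}\biggl(\fl{\frac a{3l}}+\fl{\frac{a+l}{3l}}\biggr)
\quad\text{and}\quad
\Theta_N=\frac{\prod_{l\ge1}\Phi_l(q)^{e_l(N)}}{D_ND_N'}.
$$
Then $V_N/\Theta_N\in\ZZ[q^{\pm1},x^{\pm1},y^{\pm1},Z]$.
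\end{proposition}

\begin{proof}
Fix a primitive $l$-th root of unity $\zeta$ and put $q=\zeta e^\eta$. The polynomials $\Phi_l$ are monic and pairwise coprime. In view of \eqref{den}, it is therefore enough to show that $V_N$ is divisible by $\eta^{e_l(N)}$ in $\CC(x,y)[Z][[\eta]]$.

We first construct a solution of \eqref{rec} adapted to~$\zeta$. Let
$$
\cO=\CC\Bigl[u,v,\frac1{1-u^l},\frac1{1-v^l}\Bigr].
$$
On $\cO[[\eta]]$ we have the operators
$$
\mathcal A\colon G(u,v)\mapsto vG(qu,v),\qquad
\mathcal B\colon G(u,v)\mapsto uG(u,qv),
$$
where the substitutions are expanded in powers of~$\eta$. They commute, since both products send $G(u,v)$ to $quv\,G(qu,qv)$. Modulo $\eta$, the operator $\mathcal A^l$ is multiplication by~$v^l$. As $1-v^l$ is a unit, it follows that $1-\mathcal A$ is invertible. Define
$$
G=(1-\mathcal A)^{-1}\frac1{1-u}.
$$
Then
$$
(1-\mathcal A)(1-\mathcal B)G=(1-\mathcal B)\frac1{1-u}=1=(1-\mathcal A)\frac1{1-v},
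$$
whence $(1-\mathcal B)G=1/(1-v)$. This shows that $G_{i,n}=G(xq^i,yq^n)$ satisfies both recurrences~\eqref{rec}. By Lemma~\ref{l1}, our matrix is the sum of
$$
\mathsf M_1=\bigl(G(xq^i,yq^n)\bigr)
\quad\text{and}\quad
\mathsf M_2=(Z-G_{0,0})\bigl(x^{-n}y^{-i}q^{-in}\bigr).
$$

Among any $\rho$ distinct integers, the number of pairs that are congruent modulo $l$ is at least $h(\rho)=\sum_{a=0}^{\rho-1}\fl{a/l}$. Hence a Vandermonde product of $\rho$ distinct powers of $q$ is divisible by $\eta^{h(\rho)}$. The determinant $\det(G(u_i,v_n))$ of order $\rho$ is alternating in the variables $u_i$ and in the variables~$v_n$, so each of its coefficients with respect to $\eta$ is divisible by both Vandermonde products. Thus every minor of order $\rho$ of $\mathsf M_1$ is divisible by $\eta^{2h(\rho)}$. Similarly, a minor of order $\rho$ of $\mathsf M_2$ is divisible by the Vandermonde product of the relevant~$q^{-i}$, and hence by $\eta^{h(\rho)}$.

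The determinant of $\mathsf M_1+\mathsf M_2$ is a signed sum of products of a minor of $\mathsf M_1$ and the complementary minor of~$\mathsf M_2$. Its order in $\eta$ is therefore at least
$$
\min_{0\le\rho\le N}\bigl(2h(\rho)+h(N-\rho)\bigr).
$$
This minimum is the sum of the $N$ smallest terms of the two sequences $0,2,4,\dots$ and $0,1,2,\dots$, with every term repeated $l$ times. Without the repetitions, the merged sequence is $0,0,1,2,2,3,4,4,\dots$, and its term of index $j\ge0$ is $\fl{j/3}+\fl{(j+1)/3}$. Putting $j=\fl{a/l}$ and summing over $0\le a<N$, we obtain $e_l(N)$.
\end{proof}

For Lucas sequences, $D_N$ is itself a product of cyclotomic polynomials, and most of it turns out to be superfluous.

\begin{proposition}\label{p4}
Let $y=q^r$, and put
\begin{gather*}
e_l'(N)=\sum_{a=0}^{N-1}\max\Bigl\{\fl{\frac al}-1,0\Bigr\}-\min\bigl\{l,\max\{N+r-l,0\}\bigr\},\\
\Theta_N'=\frac{\prod_{l\ge1}\Phi_l(q)^{e_l'(N)}}{D_N'}.
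\end{gather*}
Then $V_N/\Theta_N'\in\ZZ[q^{\pm1},x^{\pm1},Z]$.
\end{proposition}

\begin{proof}
As before, it suffices to show that, for $q=\zeta e^\eta$, the order of $V_N$ in $\eta$ is at least $e_l'(N)$. We use quasi-polynomials and differences with step~$l$, as in \cite[Section~4]{KRVZ}.

Say that a sequence $(g_i)_{i\in\ZZ}$ in $\CC(x)[Z][[\eta]]$ has \emph{class}~$\epsilon$ if, for every $m\ge0$, the coefficient of $\eta^m$ in $g_i$ is given on each residue class modulo $l$ by a polynomial in $i$ of degree at most $m+\epsilon$. The sequences $q^{\pm(r+n)i}$ and $1/(1-xq^i)$ have class~$0$. Classes add under multiplication, and the passage from $g_i$ to $\sum_{j=0}^{i-1}g_j$ raises the class by at most~$1$. Multiplication by $\eta$ turns class $1$ into class~$0$. Since $T_{0,n}$ has at most a simple pole at $\eta=0$, we see from \eqref{T} that $(\eta T_{i,n})_{i\in\ZZ}$ has class $0$ for every~$n$.

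Let $\cN$ be the shift $\cN g_i=g_{i-1}$. The operator $(1-\cN^l)^m$ annihilates quasi-polynomials of period $l$ and degree less than~$m$. Hence $(1-\cN^l)^mT_{i,n}$ is divisible by $\eta^{m-1}$ for $m\ge1$.

We number the columns by $a=i+M$ and apply $(1-\cN^l)^{\fl{a/l}}$ to column~$a$. This is a unitriangular transformation, so it preserves the determinant. For $a\ge l$, the new column is divisible by $\eta^{\fl{a/l}-1}$. The columns with $a<l$ are unchanged. Their entries have at most simple poles, and a pole can occur only in a row with $r+n>l$. There are at most $\max\{N+r-l,0\}$ such rows. Therefore every term in the expansion of the new determinant has order at least $e_l'(N)$.
\end{proof}

We now compute the degrees of the cyclotomic factors (cf.\ \cite[Lemma~3]{KRVZ}). The sum $\sum_{l\le z}\varphi(l)$ is asymptotic to $3z^2/\pi^2$ and never exceeds~$z^2$. By dominated convergence, for any set $\mathcal S$ of positive integers,
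\begin{align*}
\sum_{l\ge1}\varphi(l)\sum_{a=0}^{N-1}\#\{m\in\mathcal S: ml\le a\}
&=\sum_{m\in\mathcal S}\sum_{a=0}^{N-1}\sum_{l\le a/m}\varphi(l)\\
&=\frac{N^3}{\pi^2}\sum_{m\in\mathcal S}\frac1{m^2}+o(N^3).
\end{align*}
The choice $\mathcal S=\{m: m\not\equiv1\bmod3\}$ gives
\begin{equation}\label{s1e}
\sum_{l\ge1}\varphi(l)e_l(N)=cN^3+o(N^3),
\end{equation}
with $c$ as in Theorem~\ref{t1}. For the first part of $e_l'(N)$ we choose $\mathcal S=\{m:m\ge2\}$, and for the second part we use partial summation. This gives
\begin{equation}\label{s2e}
\begin{aligned}
\sum_{l\ge1}\varphi(l)e_l'(N)
&=\Bigl(\frac16-\frac1{\pi^2}-\frac6{\pi^2}\int_0^1z\min\{z,1-z\}\,dz\Bigr)N^3+o(N^3)\\
&=\Bigl(\frac16-\frac7{4\pi^2}\Bigr)N^3+o(N^3).
\end{aligned}
\end{equation}

We return to the numerical values~\eqref{par}. The quadratic irrational $q$ is a root of $QX^2-(P^2-2Q)X+Q$, a polynomial of content $\gcd(P^2,Q)$. The logarithm of its Mahler measure is therefore
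\begin{equation}\label{Lambda}
\Lambda=\sum_w\log\max\{1,|q|_w\}=\sum_w\log\max\{1,|q|_w^{-1}\}
=\log\frac{\alpha^2}{\gcd(P^2,Q)}.
\end{equation}
By \eqref{lambda}, we have $\log|q|=-\lambda\Lambda$.

\begin{proposition}\label{p5}
As $N\to\infty$,
$$
\sum_{w:\,|q|_w=1}\log\|W_N\|_w\le\delta\Lambda N^3+o(N^3),
$$
where we may take
\begin{equation}\label{delta}
\delta=\begin{cases}
\dfrac5{24}-c&\text{in all cases},\\[3mm]
\dfrac7{4\pi^2}-\dfrac18&\text{if } y=q^r.
\end{cases}
\end{equation}
\end{proposition}

\begin{proof}
All places in the sum are finite. Let $\Theta$ stand for $\Theta_N$ in the first case and for $\Theta_N'$ in the second. By Propositions \ref{p3} and~\ref{p4}, $V_N/\Theta$ is given by a Laurent polynomial with integer coefficients, in which the exponents of $x$, $y$ and $Z$ are $O(N^2)$. The numbers $x$, $y$, $b$ are units at all but finitely many places. By the product formula, the sum is thus at most
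$$
\sum_{|q|_w=1}\log|\Theta|_w+O(N^2)=-\sum_{|q|_w\ne1}\log|\Theta|_w+O(N^2).
$$
From \eqref{gen} and \eqref{Lambda} we obtain
\begin{align*}
\sum_{|q|_w\ne1}\log|D_N|_w&=\Lambda\sum_{n=0}^{N-1}\sum_{m=0}^{n-1}m+O(N^2)=\frac{\Lambda N^3}6+O(N^2),\\
\sum_{|q|_w\ne1}\log|D_N'|_w&=\Lambda\sum_{i=1}^M\sum_{j=-i}^{i-1}|j|+O(N^2)=\frac{\Lambda N^3}{24}+O(N^2).
\end{align*}
For $|q|_w\ne1$, the M\"obius product formula for $\Phi_l$ gives
$$
\log|\Phi_l(q)|_w=\varphi(l)\log\max\{1,|q|_w\}+O(1)
$$
uniformly in~$l$. Moreover, $\sum_l(e_l(N)+|e_l'(N)|)=O(N^2\log N)$. By \eqref{s1e} and \eqref{s2e}, the assertion therefore holds with $\delta=\frac16+\frac1{24}-c$ in the first case and with $\delta=\frac1{24}-\frac16+\frac7{4\pi^2}$ in the second.
\end{proof}

\section{Arithmetic conclusion}
\label{s5}

It remains to turn $W_N$ into a polynomial with integer coefficients and to apply Liouville's inequality.

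\begin{lemma}\label{l4}
Let $H=\frac12\bigl(\frac{13}{72}+\delta\bigr)\Lambda$, with $\delta$ as in~\eqref{delta}. For every odd $N$ there is a polynomial $\widetilde W_N\in\ZZ[X]$ of degree at most $N$ such that $\widetilde W_N(\mu)\ne0$ and, as $N\to\infty$,
\begin{align}
\log\|\widetilde W_N\|&\le HN^3+o(N^3),\label{ht}\\
\log|\widetilde W_N(\mu)|&\le\Bigl(H-\frac{13}{36}\lambda\Lambda\Bigr)N^3+o(N^3).\label{val}
\end{align}
\end{lemma}

\begin{proof}
By Proposition~\ref{p2}, the polynomial $W_N$ does not vanish at~$\mu$. By Lemma~\ref{l2}, the ratios of its coefficients are rational. We can therefore write $W_N=\gamma\widetilde W_N$, where $\widetilde W_N\in\ZZ[X]$ is primitive and $\gamma\in k$. The same lemma shows that $\log|\bar\gamma|=\log|\gamma|+O(N^2)$.

At every finite place we have $|\gamma|_w=\|W_N\|_w$. Each of the two real places contributes $\lambda\Lambda$ to the sum $\sum_w\bigl|\log|q|_w\bigr|=2\Lambda$, so the finite places contribute $2(1-\lambda)\Lambda$. The product formula and Propositions \ref{p1} and \ref{p5} now give
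\begin{align*}
-2\log|\gamma|&=\sum_{w\text{ finite}}\log\|W_N\|_w+O(N^2)\\
&\le\Bigl(\frac{13}{72}(1-\lambda)+\delta\Bigr)\Lambda N^3+o(N^3).
\end{align*}
In other words, $-\log|\gamma|\le\bigl(H-\frac{13}{144}\lambda\Lambda\bigr)N^3+o(N^3)$. Adding the bound of Proposition~\ref{p1} at the place $k\subset\mathbb R$, we obtain~\eqref{ht}. Adding instead the bound of Proposition~\ref{p2}, and noting that $\frac{13}{144}+\frac{13}{48}=\frac{13}{36}$, we obtain~\eqref{val}.
\end{proof}

\begin{proof}[Proof of Theorems \textup{\ref{t1}} and \textup{\ref{t2}}]
Suppose that $\xi$ is algebraic of degree~$d$. Then so is~$\mu$. Let $\mu=\mu_1,\dots,\mu_d$ be its conjugates, and let $s$ be a positive integer such that $s\mu$ is an algebraic integer. The product $\prod_{j=1}^ds^N\widetilde W_N(\mu_j)$ is a non-zero rational integer. We estimate its first factor by \eqref{val} and the others by~\eqref{ht}. This yields
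$$
0\le\Bigl(dH-\frac{13}{36}\lambda\Lambda\Bigr)N^3+o(N^3).
$$
Letting $N\to\infty$, we find that
$$
d\ge\frac{13\lambda\Lambda}{36H}=\frac{52}{13+72\delta}\,\lambda.
$$
For the two values of $\delta$ in \eqref{delta}, the last fraction is $13/(7-18c)=\kappa$ and $26\pi^2/(2\pi^2+63)=\kappa'$, respectively. This proves the degree bounds.

The irrationality statements follow because $\lambda\ge(1-\theta)/2$ when $|\beta|\le|\alpha|^\theta$, and because $\kappa(1-0.069)>2$ and $\kappa'(1-0.355)>2$. Finally, if $Q=\pm1$, then $\lambda=1$ and $\kappa'\lambda>3$.
\end{proof}

\begin{remark}
The cyclotomic factors are indispensable for the Pisot case: without Proposition~\ref{p3} we would obtain only $\kappa=13/7<2$. The irrationality problem for arbitrary binary recurrences remains open. For example, the Lucas sequence with $P=1$ and $Q=-4$ has $\lambda=0.263\ldots<1/\kappa'$ and is not covered. Recurrences with rational roots, such as $3^n-2^n$, lack the symmetry of Lemma~\ref{l2}, and those with non-real roots have $|q|=1$. Since $\kappa$ and $\kappa'$ are fixed constants, the argument also does not prove that any of the sums \eqref{xi} is transcendental.
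\end{remark}

\end{document}
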